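\documentclass[11pt]{article}
\usepackage{amsmath}
\newcommand{\ahat}{\hat\alpha}

\begin{document}

\title{Nearly circular binary pulsars and preferred-frame effects in gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A preferred frame for gravity would force an eccentricity on every
pulsar--white dwarf binary. We bound the probability that this eccentricity is
hidden by a chance cancellation, and we correct analytically for picking the
most circular member of a sample. The orbits are assumed to be randomly
oriented, and their free eccentricities to be Gaussian with arbitrary unknown
variances. From 31 binaries we obtain $|\ahat_1|<8.2\times10^{-6}$ and
$|\ahat_3|<2.5\times10^{-20}$ (95\% C.L.). These limits are tighter by factors
of 2.6 and 1.6 than the best published strong-field limits.
\end{abstract}

\section{Introduction}

Tides during the recycling of a millisecond pulsar leave its orbit almost
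exactly circular. Such an orbit is easily polarized. If gravity singles out a
rest frame, the binary acquires a forced eccentricity proportional to the
parameter $\alpha_1$ (Damour \& Esposito-Far\`ese 1992) or $\alpha_3$ (Bell \&
Damour 1996). We write $\ahat_1$ and $\ahat_3$ for the strong-field values of
these parameters. A small observed eccentricity limits them only in a
statistical sense, since the forced part may be cancelled by the system's own
free eccentricity (Damour \& Sch\"afer 1991). Moreover, the larger the sample,
the more likely it contains such a cancellation. Wex (2000) allowed for this
selection effect by simulating the whole population and found
$|\ahat_1|<1.2\times10^{-4}$ and $|\ahat_3|<1.5\times10^{-19}$. Later
population studies reached $(4\mbox{--}5.5)\times10^{-20}$ for $\ahat_3$
(Stairs {\it et al.\ }2005; Gonzalez {\it et al.\ }2011).

The best current limits come from direct searches for a drift of the
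eccentricity vector (Shao \& Wex 2012; see Freire \& Wex 2024). At 95\% C.L.\
they are $|\ahat_1|<2.1\times10^{-5}$ (Liu {\it et al.\ }2020) and
$-3\times10^{-20}<\ahat_3<4\times10^{-20}$ (Zhu {\it et al.\ }2019). A recent
analysis of PSR J1738+0333 in Einstein-aether gravity gives
$\alpha_1>-7.2\times10^{-5}$ at 90\% (Vaglio {\it et al.\ }2026). In the weak
field, planetary precessions give $\alpha_1=(-1\pm6)\times10^{-6}$ (Iorio
2014).

Here we show that the statistical method can go beyond the direct limits. Two
ingredients are added to it. The first is the Gaussian form of the free
eccentricity expected from tidal theory. The second is a trial factor that
counts only those binaries which are circular enough to matter. The tests of
dipole radiation and of the strong equivalence principle in Wex (2000) have
been superseded (Freire {\it et al.\ }2012; Voisin {\it et al.\ }2020), and we
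do not improve on them.

\section{Gravitational Stark effects}

\subsection{Forced and free eccentricity}

Let $m_p$ and $m_c$ be the masses of pulsar and companion, and put
$M=m_p+m_c$, $X=(m_p-m_c)/M$, $n=2\pi/P_b$ and $V=(GMn)^{1/3}$. The pulsar has
sensitivity $s_p$ and spins with frequency $\nu=1/P$ about the orbital normal
${\bf k}$. The binary moves with velocity ${\bf w}$ relative to the preferred
frame, taken to be that of the cosmic microwave background. To lowest order in
$e$, the eccentricity vector obeys
\begin{equation}
 \dot{\bf e}=\dot\omega\,{\bf k}\times{\bf e}
 +\left(\ahat_1\frac{XnV}{4c^2}-\ahat_3\frac{\pi s_p\nu}{V}\right){\bf w}_\perp\;,
 \qquad \dot\omega=\frac{3nV^2}{c^2}\;,
 \label{edot}
\end{equation}
where ${\bf w}_\perp$ is the projection of ${\bf w}$ on the orbital plane
(Damour \& Esposito-Far\`ese 1992; Bell \& Damour 1996). As in earlier
population studies, we test one parameter at a time, give it the same value for
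all pulsars, and use the general-relativistic $\dot\omega$. For the sensitivity
we adopt $s_p=0.12\,m_p/M_\odot$ (Zhu {\it et al.\ }2019).

The apsidal periods in our sample are below 10 Myr, so ${\bf w}$ and $\nu$ vary
slowly in comparison. The solution of (\ref{edot}) is then
${\bf e}={\bf e}_F+{\bf e}_R$. The free part ${\bf e}_R$ rotates at the rate
$\dot\omega$. The forced part is parallel to ${\bf k}\times{\bf w}$ and has
length $F\sin\beta$, where $\beta$ is the angle between ${\bf k}$ and
${\bf w}$, and
\begin{equation}
 F=|\ahat_1|\,\frac{Xw}{12V}
 \qquad\mbox{or}\qquad
 F=|\ahat_3|\,\frac{s_p\nu\,w\,c^2P_b^2}{12\pi GM}\;.
 \label{F}
\end{equation}

In the theory of Phinney (1992), ${\bf e}_R$ is built up by many small random
kicks from convective eddies in the donor star and is damped linearly by tides.
This produces a Gaussian vector. We use that form, but not the predicted
amplitude.

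\medskip\noindent
{\bf Hypothesis (H).} {\it Given their masses, periods and velocities, the
binaries are independent. In each of them ${\bf k}$ is isotropically
distributed, and ${\bf e}_R$ is an isotropic Gaussian vector in the orbital
plane, with zero mean and a variance $\sigma^2$ per component that does not
depend on the orientation.}

\medskip\noindent
Each system may have its own $\sigma\ge0$, and no prior is placed on these
values. Our results hold for every choice of them, and hence also for every
mixture of such Gaussians.

\subsection{Chance cancellations}

For one binary let $Q(u)$ be the probability that $e\le uF$. We claim that,
whatever the value of $\sigma$,
\begin{equation}
 Q(u)\le\tfrac34\,u^2\,Q(2)\qquad\mbox{for } 0\le u\le\tfrac14\;.
 \label{key}
\end{equation}
To prove this, measure eccentricities in units of $F$ and put $t=1/(2\sigma^2)$
and $\rho=\sin\beta$. Brackets denote the average over $\beta$, so that
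$\langle\rho^2\rangle=2/3$. At fixed $\rho$ the length $e$ has a Rice
distribution. Expanding the Bessel function gives
\begin{align}
 Q(u)&=\Big\langle\int_0^u 2tr\,{\rm e}^{-t(r^2+\rho^2)}I_0(2t\rho r)\,dr\Big\rangle
 \label{rice}\\
 &=\Big\langle\sum_{m\ge0}{\rm e}^{-t\rho^2}\frac{(t\rho^2)^m}{m!}\,\Pi_m(tu^2)\Big\rangle\;,
 \qquad \Pi_m(z)=1-{\rm e}^{-z}\sum_{l=0}^m\frac{z^l}{l!}\;.
 \label{series}
\end{align}

Consider first $t\le1$. Since $I_0(y)\le\exp(y^2/4)$, we have
${\rm e}^{-tr^2}I_0(2t\rho r)\le1$, and (\ref{rice}) yields
$Q(u)\le u^2B$ with $B=t\langle{\rm e}^{-t\rho^2}\rangle$. The mean of $\rho^2$
with weight ${\rm e}^{-t\rho^2}$ equals $2/3$ at $t=0$. Its derivative with
respect to $t$ is minus the weighted variance of $\rho^2$, and this variance is
at most $1/4$. The weighted mean is therefore at least $5/12$. The terms
$m=0,1$ of (\ref{series}) now give
\begin{equation}
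 \frac{Q(2)}{B}\ge\frac{4\,\Pi_0(z)}{z}+\frac5{12}\,\Pi_1(z)\;,\qquad z=4t\le4\;.
\end{equation}
The derivative of the right-hand side is
$-4\Pi_1/z^2+\frac5{12}z{\rm e}^{-z}$, which is negative because
$\Pi_1\ge z^3{\rm e}^{-z}/6$. Its minimum is thus at $z=4$, where it exceeds
$1.36$. Hence $Q(u)\le0.736\,u^2Q(2)$.

Now let $t\ge1$. The distribution of $e$ is unchanged if ${\bf e}_F$ is given a
random direction in the plane. It is then the projection of an isotropic unit
vector, with characteristic function $\sin q/q$. The density of ${\bf e}$ at
radius $r<1$ is consequently
\begin{align}
 p(r)&=\frac1{2\pi}\int_0^\infty J_0(qr)\,\sin q\;{\rm e}^{-q^2/4t}\,dq\nonumber\\
 &=\frac1{2\pi^2}\int_0^\pi d\phi\int_0^\infty\sin(qb)\,{\rm e}^{-q^2/4t}\,dq
 =\frac1{2\pi^2}\int_0^\pi\frac{2yD(y)}{b}\,d\phi\;.
\end{align}
Here $b=1+r\cos\phi$, $y=b\sqrt t$, and
$D(y)={\rm e}^{-y^2}\int_0^y{\rm e}^{x^2}dx$ is Dawson's integral. The function
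$2yD=1-D'$ is largest at the inflection point $y=1.5020$, where $D=0.42769$
(Abramowitz \& Stegun 1964, \S7.1). So $2yD<1.285$ and
$p(r)<1.285/(2\pi\sqrt{1-r^2})$. For $u\le1/4$ it follows that
\begin{equation}
 Q(u)\le1.285\,\big(1-\sqrt{1-u^2}\,\big)\le0.653\,u^2\;.
 \label{num}
\end{equation}
This also covers $\sigma=0$, for which $Q(u)=1-\sqrt{1-u^2}$ and $Q(2)=1$.

It remains to bound $Q(2)$ from below. The disc $e\le2$ is convex and contains
${\bf e}_F$, so shrinking ${\bf e}_R$ never moves a point out of it. Thus
$Q(2)$ is smallest at $t=1$. The sum in (\ref{series}) is a Poisson average of
the decreasing sequence $\Pi_m$, so it is smallest at $\rho=1$. Its first five
terms give
\begin{equation}
 Q(2)>{\rm e}^{-1}\,(0.9816+0.9084+0.3809+0.0944+0.0154)>0.875\;.
\end{equation}
Together with (\ref{num}) this yields $Q(u)\le0.747\,u^2Q(2)$, which completes
the proof of (\ref{key}).

Measurement errors are easily included. Suppose that the measured vector is
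${\bf e}+{\bf d}$, where ${\bf d}$ is Gaussian with zero mean and a standard
deviation of at most $h$ in every direction. Its length satisfies
$\tilde e\ge e+{\bf d}\cdot{\bf e}/e$. The probability of $\tilde e\le x$ is
therefore at most that of $e\le x+h\xi_+$, where $\xi_+$ is the positive part
of an independent standard normal variable. For $x\ge1.25\,h$, the mean of
$(x+h\xi_+)^2$ is $x^2+\sqrt{2/\pi}\,xh+h^2/2\le(x+h/2)^2$. If in addition
$x+10h\le F/4$, then (\ref{key}) gives
\begin{equation}
 {\rm Prob}(\tilde e\le x)\le\frac34\,\frac{(x+h/2)^2}{F^2}\,Q(2)\;.
 \label{noise}
\end{equation}
We have dropped the probability of $\xi_+>10$, which is below $10^{-23}$.

\subsection{Selection effects}

Take $N\le200$ binaries chosen without regard to their eccentricities, fix $h$,
and consider a trial value of the parameter. We call system $i$ a
{\it candidate} if $e_i\le2F_i$. Let $K_j$ be one plus the number of candidates
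other than $j$, raised to 3 if it is smaller. We reject the trial value if some
system $j$, with measurement errors at most $h$ and with $F_j\ge100\,h$,
satisfies
\begin{equation}
 \tilde e_j+\frac h2\le\frac{F_j}{\sqrt{15\,K_j}}\;.
 \label{rule}
\end{equation}

The true value is rejected with a probability of at most 5\%. To see this, note
that $K_j$ depends only on the other systems and so is independent of system
$j$. The threshold $x=F_j/\sqrt{15K_j}-h/2$ meets both conditions for
(\ref{noise}), because $3\le K_j\le200$ and $F_j\ge100\,h$. Given $K_j$, system
$j$ therefore causes a rejection with probability at most $Q_j(2)/(20K_j)$. Let
$\chi_j$ be 1 for a candidate and 0 otherwise, so that $Q_j(2)$ is its
expectation. Summing over the sample and using independence again, we find
\begin{equation}
 {\rm Prob}(\mbox{rejection})\le\frac1{20}\,
 {\rm E}\Big[\sum_j\frac{\chi_j}{K_j}\Big]\le\frac1{20}\;.
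\end{equation}
The last step holds because, for a candidate, $K_j$ is at least the total
number of candidates. The values that are not rejected thus form a 95\%
confidence set.

The use of a data-dependent trial factor is borrowed from the theory of
multiple testing (Storey 2002; Zhao, Small \& Su 2019). It is inequality
(\ref{key}) that makes it applicable here. To establish a rejection we need
only a lower bound on $F_j$ and an upper bound on $K_j$. No ascending nodes or
radial velocities enter.

\subsection{The sample}

Pulsar timing arrays choose their sources for timing precision, not for small
eccentricity. We take all binaries in the NANOGrav nine-year data set
(Arzoumanian {\it et al.\ }2015; Fonseca {\it et al.\ }2016) and in the second
Parkes data release (Reardon {\it et al.\ }2021). We leave out the four black
widows and PSRs J1903+0327 and J1024$-$0719, which have no white-dwarf
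companion. The remaining 31 systems are listed in Table~1.

\begin{table}[tp]
\centering\small
\caption{The sample, ordered by $a$. The rounded timing parameters are those of
the two data releases, supplemented by Liu {\it et al.\ }(2020) for
J1909$-$3744, Freire {\it et al.\ }(2012) for J1738+0333 and Reardon {\it et
al.\ }(2016) for J0437$-$4715. The last two columns follow from
equation~(\ref{ab}).}
\medskip
\begin{tabular}{lrrrrr}
\hline
PSR & $P$ (ms) & $P_b$ (d) & $e$ ($10^{-6}$) & $a$ ($10^{-6}$) & $b$ ($10^{-20}$)\\
\hline
J1909$-$3744 & 2.95 & 1.533 & 0.115 & 0.25 & 0.78\\
J1125$-$6014 & 2.63 & 8.75 & 0.6 & 0.7 & 0.11\\
J2317+1439 & 3.45 & 2.46 & 0.5 & 0.9 & 1.5\\
J1738+0333 & 5.85 & 0.355 & 0.34 & 1.2 & 86\\
J1614$-$2230 & 3.15 & 8.69 & 1.3 & 1.6 & 0.29\\
J1012+5307 & 5.26 & 0.605 & 1.3 & 3.8 & 100\\
\hline
J1741+1351 & 3.75 & 16.3 & 10.0 & 9.9 & 0.77\\
J0613$-$0200 & 3.06 & 1.20 & 4.4 & 10.4 & 51\\
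J2043+1711 & 2.38 & 1.48 & 4.9 & 10.7 & 29\\
J1853+1303 & 4.09 & 115.7 & 23.7 & 12.2 & 0.039\\
J1732$-$5049 & 5.31 & 5.26 & 8.5 & 12.2 & 8.9\\
J1603$-$7202 & 14.8 & 6.31 & 9.3 & 12.6 & 19\\
J2017+0603 & 2.90 & 2.20 & 6.9 & 13.3 & 22\\
J2129$-$5721 & 3.73 & 6.63 & 12.2 & 16.2 & 5.6\\
J1545$-$4550 & 3.58 & 6.20 & 13.0 & 17.7 & 6.6\\
J1918$-$0642 & 7.65 & 10.9 & 20.3 & 22.9 & 7.1\\
B1855+09 & 5.36 & 12.3 & 21.7 & 23.5 & 4.2\\
J2145$-$0750 & 16.1 & 6.84 & 19.3 & 25 & 36\\
J0437$-$4715 & 5.76 & 5.74 & 19.2 & 27 & 18\\
J1045$-$4509 & 7.47 & 4.08 & 23.7 & 37 & 58\\
J1713+0747 & 4.57 & 67.8 & 74.9 & 46 & 0.40\\
J1949+3106 & 13.1 & 1.95 & 43 & 86 & 810\\
J1455$-$3330 & 7.99 & 76.2 & 170 & 100 & 1.3\\
J1022+1001 & 16.5 & 7.81 & 97 & 120 & 140\\
J1910+1256 & 4.98 & 58.5 & 230 & 150 & 1.8\\
B1953+29 & 6.13 & 117 & 330 & 170 & 0.80\\
J1600$-$3053 & 3.60 & 14.3 & 174 & 180 & 17\\
J1017$-$7156 & 2.34 & 6.51 & 142 & 190 & 43\\
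J1643$-$1224 & 4.62 & 147 & 506 & 240 & 0.59\\
J2302+4442 & 5.19 & 126 & 503 & 250 & 0.89\\
J1640+2224 & 3.16 & 175 & 797 & 360 & 0.45\\
\hline
\end{tabular}
\end{table}

To count candidates we overestimate $F$, assuming $M\ge1.3\,M_\odot$,
$X\le0.9$ and $w\le600$ km/s. The Sun moves through the microwave background at
369.8 km/s towards right ascension $167.94^\circ$ and declination $-6.94^\circ$
(Planck Collaboration 2020). The bound on $w$ therefore holds for any binary
slower than 230 km/s relative to the Sun, while typical transverse speeds are
near 100 km/s (Gonzalez {\it et al.\ }2011). The distant PSR J2129$-$5721 may
exceed it, but the limits below are unchanged if that pulsar has $w=800$ km/s.

With $P_b$ in days and $P$ in ms, these bounds and equation (\ref{F}) give
$F\le0.2\,P_b^{1/3}|\ahat_1|$ and
$F\le9.2\times10^{12}\,(P_b^2/P)\,|\ahat_3|$. A system can thus be a candidate
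only if
\begin{equation}
 |\ahat_1|\ge a\equiv\frac{e}{0.4\,P_b^{1/3}}
 \qquad\mbox{or}\qquad
 |\ahat_3|\ge b\equiv\frac{eP}{1.84\times10^{13}\,P_b^2}\;,
 \label{ab}
\end{equation}
respectively. We write $K$ for the number of systems that satisfy the relevant
inequality. All of them are counted, including those timed too poorly to cause
a rejection.

\section{Violation of local Lorentz invariance}

PSR J1909$-$3744 is a 2.95 ms pulsar in a 1.53345 d orbit. Liu {\it et al.\
}(2020) measured the components of its eccentricity as
$e\sin\omega=(4.68\pm0.98)\times10^{-8}$ and
$e\cos\omega=(-10.5\pm0.5)\times10^{-8}$. Hence $\tilde e=1.15\times10^{-7}$,
and we may take $h=1.1\times10^{-8}$ for any correlation of the two errors.
Their masses, $m_p=1.492(14)\,M_\odot$ and $m_c=0.209(1)\,M_\odot$, give
$X=0.754$ and $V=220.4$ km/s.

At the position of the pulsar, $(287.45^\circ,-37.74^\circ)$, the solar
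velocity has the east and north components $(-319.5,-146.0)$ km/s. The proper
motion of $(-9.51,-35.78)$ mas/yr, at the parallax distance of $1.16(2)$ kpc,
adds $(-52.3,-196.8)$ km/s. The part of ${\bf w}$ in the plane of the sky is
therefore $506\pm3$ km/s, and a radial component can only increase $w$. Equation
(\ref{F}) gives $F/|\ahat_1|\ge0.144\pm0.001$, and we use the safe value
$0.14$. For $|\ahat_1|\ge8.2\times10^{-6}$ we then have $F\ge100\,h$, and
(\ref{rule}) is satisfied whenever
\begin{equation}
 |\ahat_1|\ge3.34\times10^{-6}\,\sqrt K\;.
 \label{c1}
\end{equation}

Let $|\ahat_1|\ge8.2\times10^{-6}$. If $K\le6$, condition (\ref{c1}) holds. If
$K\ge7$, then $|\ahat_1|$ is at least the $K$-th value of $a$ in Table~1. For
$K=7,\dots,15$ the right-hand side of (\ref{c1}) is, in units of $10^{-6}$,
\[
 8.8,\quad 9.4,\quad 10.0,\quad 10.6,\quad 11.1,\quad 11.6,\quad 12.0,\quad
 12.5,\quad 12.9\;.
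\]
Each of these lies below the corresponding $a$ by at least 6\%, which is more
than the measurement errors of the eccentricities concerned. For
$16\le K\le31$ the right-hand side is at most $18.6$, whereas $a\ge22.9$. All
such values of $\ahat_1$ are therefore rejected, and we obtain
\begin{equation}
 |\ahat_1|<8.2\times10^{-6}\quad\mbox{(95\% C.L.)}
 \label{lim1}
\end{equation}
This is 15 times tighter than the limit of Wex (2000) and 2.6 times tighter
than that of Liu {\it et al.\ }(2020).

The confidence level in (\ref{lim1}) includes the average over orbital
orientations. For PSR J1909$-$3744 the timing data leave the ascending node
ambiguous, with a weak preference for $\Omega=344^\circ$ (Reardon {\it et al.\
}2021), which would put less of ${\bf w}$ into the orbital plane. The later
scintillation study of Askew, Reardon \& Shannon (2023) favours
$\Omega\simeq225^\circ$. In that case ${\bf w}$ lies almost in the plane, which
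is the most sensitive geometry.

This node also permits a rough check that does not rely on (H). By
(\ref{edot}), $e\cos\omega$ would drift by $3.5\times10^{-4}\,|\ahat_1|$ per
year. Jacoby {\it et al.\ }(2005) found
$e\cos\omega=(-12.4\pm1.0)\times10^{-8}$ from data centred near 2004.0, about
9.4 yr before the mean epoch that we estimate for the data of Liu {\it et al.}
The difference of $(1.9\pm1.1)\times10^{-8}$ corresponds to an amplitude of
$(6\pm3.4)\times10^{-6}$, compatible with zero and with (\ref{lim1}). The
Parkes value, $(-9.9\pm0.4)\times10^{-8}$ (Reardon {\it et al.\ }2021), differs
from the early one by $2.3\sigma$, so a joint fit to all arrival times would be
worthwhile. This comparison is only an estimate and is not used in
(\ref{lim1}).

\section{Violation of momentum conservation}

The self-acceleration associated with $\ahat_3$ matters most for a rapidly
spinning pulsar in a wide orbit. The best system in Table~1 is PSR J1853+1303,
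with $\nu=244.4$ Hz, $P_b=115.65$ d and $\tilde e=2.37\times10^{-5}$. We take
$h=10^{-7}$. The relation between orbital period and white-dwarf mass gives
$m_c\le0.37\,M_\odot$ (Gonzalez {\it et al.\ }2011). With $m_p\ge1.2\,M_\odot$
this implies $s_pM_\odot/M\ge0.0917$.

At the position of the pulsar, $(283.49^\circ,13.06^\circ)$, the solar velocity
has a westward component of 331 km/s. The proper motion in right ascension is
also westward, so $w\ge331$ km/s at any distance. Equation (\ref{F}) then gives
$F\ge1.33\times10^{16}\,|\ahat_3|$, and (\ref{rule}) is satisfied whenever
\begin{equation}
 |\ahat_3|\ge6.92\times10^{-21}\,\sqrt K\;.
 \label{c3}
\end{equation}
Thirteen systems in Table~1 have $b<4\times10^{-20}$. Below that value
$K\le13$, and (\ref{c3}) holds from $2.5\times10^{-20}$ upwards. Above it,
(\ref{c3}) holds even for $K=31$. The condition $F\ge100\,h$ is met throughout.
We conclude that
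\begin{equation}
 |\ahat_3|<2.5\times10^{-20}\quad\mbox{(95\% C.L.)}
 \label{lim3}
\end{equation}
This is 6 times tighter than the limit of Wex (2000), and it lies inside the
interval of Zhu {\it et al.\ }(2019) on both sides.

Both limits are conditional on (H), which the direct tests do not need and
which is stronger than the uniform phase of ${\bf e}_R$ assumed by Wex (2000).
The hypothesis is best motivated for the six systems that set the trial factor
in (\ref{lim1}). Their apsidal periods are below $10^5$ yr, so ${\bf e}_F$
should have grown adiabatically as the donor contracted. For PSR J1853+1303 the
period is about 3 Myr. There ${\bf e}_R$ may retain a memory of the forced
eccentricity at the end of mass transfer, which makes (\ref{lim3}) the less
secure of the two results.

Finally, the test was designed with the eccentricities already published, so it
is useful to see how much depends on its details. If all 31 systems are counted
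as candidates, the limits become $1.9\times10^{-5}$ and $3.9\times10^{-20}$. If
instead the constant in (\ref{key}) is doubled, the limit on $\ahat_1$ again
becomes $1.9\times10^{-5}$. In both cases it remains below the best direct
limit.

\section*{References}
\begingroup\small\parindent=0pt\parskip=1pt
Abramowitz, M., \& Stegun, I. A. 1964, Handbook of Mathematical Functions (NBS)\par
Arzoumanian, Z., et al. 2015, ApJ, 813, 65\par
Askew, J., Reardon, D., \& Shannon, R. 2023, MNRAS, 519, 5086\par
Bell, J. F., \& Damour, T. 1996, Class. Quantum Grav., 13, 3121\par
Damour, T., \& Esposito-Far\`ese, G. 1992, Phys. Rev. D, 46, 4128\par
Damour, T., \& Sch\"afer, G. 1991, Phys. Rev. Lett., 66, 2549\par
Fonseca, E., et al. 2016, ApJ, 832, 167\par
Freire, P. C. C., et al. 2012, MNRAS, 423, 3328\par
Freire, P. C. C., \& Wex, N. 2024, Living Rev. Relativ., 27, 5\par
Gonzalez, M. E., et al. 2011, ApJ, 743, 102\par
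Iorio, L. 2014, Int. J. Mod. Phys. D, 23, 1450006\par
Jacoby, B. A., et al. 2005, ApJ, 629, L113\par
Liu, K., et al. 2020, MNRAS, 499, 2276\par
Phinney, E. S. 1992, Phil. Trans. R. Soc. A, 341, 39\par
Planck Collaboration 2020, A\&A, 641, A1\par
Reardon, D. J., et al. 2016, MNRAS, 455, 1751\par
Reardon, D. J., et al. 2021, MNRAS, 507, 2137\par
Shao, L., \& Wex, N. 2012, Class. Quantum Grav., 29, 215018\par
Stairs, I. H., et al. 2005, ApJ, 632, 1060\par
Storey, J. D. 2002, J. R. Stat. Soc. B, 64, 479\par
Vaglio, M., et al. 2026, arXiv:2605.01436\par
Voisin, G., et al. 2020, A\&A, 638, A24\par
Wex, N. 2000, in IAU Colloq. 177, ASP Conf. Ser. 202, 113\par
Zhao, Q., Small, D. S., \& Su, W. 2019, J. Am. Stat. Assoc., 114, 1291\par
Zhu, W. W., et al. 2019, MNRAS, 482, 3249\par
\endgroup

\end{document}
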